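\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bfseries Laminations of $E_8$ and the chromatic numbers of Euclidean spaces:\\[3pt]
\large $\chi(\R^{10})\le21609$,\; $\chi(\R^{11})\le124852$,\; $\chi(\R^{12})\le405769$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\chi(\R^n)$ be the least number of colors in a coloring of $\R^n$ with no
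monochromatic pair at distance $1$. We prove $\chi(\R^{10})\le21609$, which more
than halves the bound $45619$ of Ivanov and Glushkova and is also below their
numerical candidate $28812$. We further obtain $\chi(\R^{11})\le124852$ and
$\chi(\R^{12})\le405769$, improving $3^{11}$ and $3^{12}$, and
$\chi(\R^{26})\le13\cdot7^{12}$, improving $19\cdot7^{12}$. In $\R^9$ the known
number $7203$ of colors is attained with a longer segment of forbidden
distances. The colorings in dimensions $9$--$12$ come from stacking copies of
$E_8$, with neighboring layers displaced towards a deep hole. An elementary
lemma shows that the deep holes then cost almost nothing, so that the shallow
holes control the covering radius. No proof uses a computer.

\smallskip
\noindent\emph{MSC 2020:} 52C10 (primary); 05C15, 52C07, 11H31.\\
\emph{Keywords:} chromatic number of Euclidean space, lattice colorings,
lamination, covering radius, deep holes, $E_8$.
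\end{abstract}

\section{Introduction}\label{sec:intro}

The Nelson--Hadwiger problem asks for the \emph{chromatic number} $\chi(\R^n)$,
the smallest number of parts in a partition of $\R^n$ in which no part contains
two points at distance $1$. If every distance in a segment $[1,\ell]$ is
forbidden, the corresponding number is written $\chi(\R^n,[1,\ell])$; it is at
least $\chi(\R^n)$.

For large $n$, the bound $(3+o(1))^n$ of Larman and Rogers \cite{LR} was recently
lowered to $(3\sqrt3/2+o(1))^n$ by Hoffman \cite{Hoffman}. Davies \cite{Davies}
gives the explicit form $41n\log n\,(3\sqrt3/2)^n$, which exceeds $3^n$ in all
dimensions treated here. In these dimensions the records are held by
\emph{lattice colorings}, in which the Voronoi cells of a lattice are colored
by the cosets of a sublattice. Arman, Bondarenko, Prymak and Radchenko
\cite{ABPR} proved $\chi(\R^n)\le7^{n/2}$ for $n=6,8,24$ and $\chi(\R^n)\le3^n$
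for $n\le38$. Ivanov and Glushkova \cite{IG} then obtained the bounds $43$,
$132$, $1029$, $7203$ and $45619$ in dimensions $4$, $5$, $7$, $9$ and $10$, and
$19\cdot7^{12}$ in dimension $26$. Their ten-dimensional coloring is an
orthogonal product of the $2401$-coloring of $\R^8$ with a $19$-coloring of the
plane. They also report, without claiming it as a bound, a numerical candidate
with $28812=12\cdot2401$ colors. We show that $9\cdot2401$ colors suffice.

\begin{theorem}[main theorem]\label{thm:main}
\[
\chi(\R^{10})\le21609,\qquad \chi(\R^{11})\le124852,\qquad
\chi(\R^{12})\le405769,\qquad \chi(\R^{26})\le13\cdot7^{12}.
\]
Moreover, each row of Table~\ref{tab:main}, with $k$ its entry ``here'', gives
$\chi(\R^n,[1,\ell])\le k$ for $1\le\ell<\ell_0$.
\end{theorem}

\begin{table}[htbp]\centering\small
\caption{Numbers of colors and forbidden segments. The earlier values of
$\ell_0$ are $1.0166\ldots$ for $n=9$ and $1.0069\ldots$ for $n=10$ \cite{IG}.}
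\label{tab:main}
\begin{tabular}{@{}c l l l l@{}}
\toprule
$n$ & previous & here & $\ell_0$ & where\\
\midrule
$9$ & $7203$ \cite{IG} & $7203=3\cdot7^4$ & $\sqrt{238/225}=1.0284\ldots$ & Theorem~\ref{thm:10}\\
$10$ & $45619$ \cite{IG} & $\mathbf{21609}=9\cdot7^4$ & $\sqrt{504/503}$ & Theorem~\ref{thm:10}\\
$10$ & $45619$ \cite{IG} & $31213=13\cdot7^4$ & $\sqrt{21/19}=1.0513\ldots$ & Theorem~\ref{thm:26}\\
$11$ & $177147$ \cite{ABPR} & $\mathbf{124852}=52\cdot7^4$ & $\sqrt{1050/1049}$ & Theorem~\ref{thm:11}\\
$12$ & $531441$ \cite{ABPR} & $\mathbf{405769}=169\cdot7^4$ & $\sqrt{42/41}$ & Theorem~\ref{thm:12}\\
$26$ & $19\cdot7^{12}$ \cite{IG} & $\mathbf{13\cdot7^{12}}$ & $\sqrt{3500/3497}$ & Theorem~\ref{thm:26}\\
\bottomrule
\end{tabular}
\end{table}

The closest earlier construction is the nine-dimensional \emph{lamination} of
\cite[Section~3.4]{IG}, a stack of shifted copies of $E_8$ whose covering radius
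is found by listing $1\,654\,230$ vertices of a Voronoi cell. We index the layers
by a lattice of rank up to four and choose the shifts so that no enumeration is
needed. Section~\ref{sec:method} reduces the separation of same-colored cells to
four quadratic identities. Section~\ref{sec:cover} contains the key point: under
a suitable shift, a point close to a deep hole of one layer is far from the deep
holes of all adjacent layers. This replaces the squared covering radius $1$ of
$E_8$ by the squared radius $8/9$ of its shallow holes.
Section~\ref{sec:constr} combines the two estimates.

\section{Width and separation certificates}\label{sec:method}

Let $\Gamma\subset\Lambda$ be lattices of full rank in $\R^n$. Denote by $V_0$ the
Voronoi cell of $\Lambda$ at the origin and by $R$ the covering radius of
$\Lambda$, and put $D(v)=\dist(V_0,v+V_0)$. As in \cite{IG}, the \emph{width} of
the pair is $\min_{v\in\Gamma\setminus\{0\}}D(v)/(2R)$. The \emph{norm} of a vector
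means its squared length.

A \emph{certificate} for $v\in\Lambda$ is a finite list of vectors
$u_i\in\Lambda$ with weights $\mu_i\ge0$. Its \emph{value} is
\begin{equation}\label{eq:value}
G=2\ip vp-\|p\|^2-2\sum_i\mu_i\|u_i\|^2,\qquad\text{where }p=\sum_i\mu_iu_i .
\end{equation}
We call $v$ \emph{separated} if it has a certificate of value at least $14/3$,
or if $\|v\|^2\ge56/3$. This property persists when $\Lambda$ is embedded in a
larger lattice.

\begin{proposition}\label{prop:crit}
Suppose that $R^2\le\rho<7/6$ and that every nonzero vector of $\Gamma$ is
separated. Then $\chi(\R^n,[1,\ell])\le[\Lambda:\Gamma]$ for
$1\le\ell<\sqrt{7/(6\rho)}$.
\end{proposition}

\begin{proof}
Let $x,x'\in V_0$ and $q=x-x'$. Then $\|q\|\le2R$, and $\ip qu\le\|u\|^2$ for every
$u\in\Lambda$. For any certificate,
\[
\|v-q\|^2\ge2\ip{v-q}p-\|p\|^2\ge G .
\]
Thus $D(v)^2\ge G$. Also $D(v)\ge\|v\|-2R$ and $2R<\sqrt{14/3}$. Hence every
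separated vector has $D(v)\ge\sqrt{14/3}$.

Give each point of $\R^n$ the coset modulo $\Gamma$ of one of its nearest lattice
points. Two points of the same color are at distance at most $2\sqrt\rho$ or at
least $\sqrt{14/3}$. It remains to dilate by a factor $s$ with $2s\sqrt\rho<1$ and
$s\sqrt{14/3}>\ell$.
\end{proof}

A lattice is \emph{Eisenstein} if it has an isometry $\omega$ with
$\omega^2+\omega+1=0$; it is then a $\Z[\omega]$-module. Put
\[
\eps=1+\omega,\qquad \alpha=2+\eps,\qquad \beta=3+\eps .
\]
Then $\|\eps x\|=\|x-\eps x\|=\|x\|$ and $\ip x{\eps x}=\frac12\|x\|^2$. Also
$|\alpha|^2=7$ and $|\beta|^2=13$, so multiplication by $\alpha$ or $\beta$ maps an
Eisenstein lattice of rank $N$ onto a sublattice of index $7^{N/2}$ or $13^{N/2}$.

\begin{lemma}[four certificates]\label{lem:cert}
Let $u,u',\lambda,z\in\Lambda$ and let $k\ge2$ be an integer. In \textup{(c)} and
\textup{(d)} assume that $\Lambda$ is Eisenstein. The following certificates have
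the stated values.
\begin{center}\small\upshape
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}l l l l l@{}}
\toprule
 & $v$ & vectors & weights & value\\
\midrule
(a) & $ku$ & $u$ & $k-1$ & $(k-1)^2\|u\|^2$\\
(b) & $2u+u'$ & $u,\ u'$ & $\frac43,\ \frac13$ &
 $\frac19\bigl(22\|u\|^2+13\|u'\|^2-14\|u-u'\|^2\bigr)$\\
(c) & $\beta\lambda$ & $\lambda,\ \eps\lambda$ & $\frac73,\ \frac13$ & $\frac{19}3\|\lambda\|^2$\\
(d) & $\beta\lambda-\alpha z$ & $\lambda-z,\ \eps(\lambda-z)$ & $\frac43,\ \frac13$ &
 $\frac73\|z\|^2+\frac{16}3\|\lambda\|^2-\frac{22}3\ip\lambda z-\frac23\ip\lambda{\eps z}$\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
In (a), formula \eqref{eq:value} gives
$\bigl(2k(k-1)-(k-1)^2-2(k-1)\bigr)\|u\|^2$.
In (b) it gives $\frac19\bigl(8\|u\|^2-\|u'\|^2+28\ip u{u'}\bigr)$, which is the stated
value by polarization. In (c) it gives
$(18-\frac{19}3-\frac{16}3)\|\lambda\|^2$.

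For (d) put $u=\lambda-z$, so that $v=(2u+\eps u)+\lambda$. By (b) with $u'=\eps u$,
the value is $\frac73\|u\|^2+\frac23\ip\lambda{4u+\eps u}$. Now substitute
$\ip\lambda u=\|\lambda\|^2-\ip\lambda z$ and
$\ip\lambda{\eps u}=\frac12\|\lambda\|^2-\ip\lambda{\eps z}$, and expand $\|u\|^2$.
\end{proof}

\section{Laminations and their covering radii}\label{sec:cover}

Let $\HH$ be the ring of Hurwitz quaternions. We regard
$\Z\subset\Z[\omega]\subset\HH$, with $\omega=\frac12(-1+i+j+k)$ acting by left
multiplication. The following facts are standard
\cite[Chs.~2, 4, 7, 21, 23]{CS}.
\begin{itemize}
\item The Delaunay cells of $E_8$, taken with minimal norm $2$, are regular
simplices of squared circumradius $8/9$ and regular cross-polytopes of
circumradius $1$. Their centers are the \emph{shallow} and the \emph{deep} holes.
\item The lattice $\HH$ is similar to $D_4$ and has covolume $1/2$. Its Delaunay
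cells are regular cross-polytopes of edge $1$. Its elements of even norm form the
two-sided ideal $(1+i)\HH$, of index $4$.
\item The Leech lattice is Eisenstein. When scaled to minimal norm $2$, it has
covering radius $1$.
\end{itemize}

Let $B\subset\R^N$ be an Eisenstein lattice of minimal norm $2$, and let $\OO$ be
one of $\Z$, $\Z[\omega]$, $\HH$. Let $c:\OO\otimes\R\to\R^N$ be a linear isometric
embedding, commuting with $\omega$ if $\OO\ne\Z$, such that
\begin{equation}\label{eq:hole}
\ip{c(h)}z\le\tfrac12\|z\|^2\qquad(z\in B,\ h\in\OO,\ |h|=1).
\end{equation}
For a \emph{shift} $\sigma>0$ and a \emph{spacing} $a>0$ define
\begin{equation}\label{eq:lam}
\hat h=(\sigma c(h),\,ah),\qquad M=\{\hat h:h\in\OO\},\qquad
\Lambda=(B\times\{0\})+M\subset\R^N\times(\OO\otimes\R).
\end{equation}
We identify $B$ with $B\times\{0\}$. The sum is direct but not orthogonal, and
$\|\hat h\|^2=U|h|^2$ with $U=\sigma^2+a^2$. If $\OO\ne\Z$, then $M$ and $\Lambda$ are
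Eisenstein. We use two bases $B$.

\emph{The base $E_8$.} Take
\[
B=\{(x,y)\in\HH^2:\ x-y\in(1+i)\HH\},\qquad c(h)=(h,0).
\]
This lattice is even, has covolume $1$ and rank $8$, and so is $E_8$. It is
invariant under $\omega$. If $|h|=1$, then $2c(h)$ is a vector of $B$ of norm $4$.
The Cauchy--Schwarz inequality gives \eqref{eq:hole} for $\|z\|^2\ge4$. For
$\|z\|^2=2$, the integer $\ip{2c(h)}z$ is at most $\sqrt8$, hence at most $2$.

\emph{The Leech base.} Take $\OO=\Z[\omega]$ and $c(h)=he$, where $e$ is a point of
length $1$ in the Voronoi cell of $B$. The units of $\Z[\omega]$ preserve this cell,
which gives \eqref{eq:hole}.

\smallskip
For the rest of this section $B=E_8$ and $f(x)=\dist(x,E_8)^2$. If
$y=\sum b_iy_i$ is a convex combination of points on a sphere with center $o$ and
radius $r$, then
\begin{equation}\label{eq:var}
\sum_ib_i\|y-y_i\|^2=r^2-\|y-o\|^2 .
\end{equation}

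\begin{lemma}[leaving a deep hole]\label{lem:escape}
Let $\frac12\le\sigma\le\frac7{12}$ and $f(x)>\frac89$. There is a number $F<\frac89$
such that $f(x+\sigma e)\le F$ for every $e\in\frac12E_8$ of length $1$, and
\begin{equation}\label{eq:mix}
bf(x)+(1-b)F\le\max\Bigl\{\frac89,\ \frac{109+35b}{144}\Bigr\}\qquad(0\le b\le1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:var}, $f\le8/9$ on the simplices. So $x$ lies in a cross-polytope with
vertices $o\pm g_1,\dots,o\pm g_8$, where the $g_i$ are orthonormal. Use coordinates
in this basis, and put $\delta=x-o$ and $t=\|\delta\|_\infty$. Since
$\|\delta\|_1\le1$, the nearest vertex gives
\[
f(x)\le1-2t+\|\delta\|^2,\qquad \|\delta\|^2\le\min\{t,\,8t^2\}.
\]
From $8/9<1-t$ we get $t<1/9$. From $8/9<1-2t+8t^2$, that is,
$(t-\frac1{12})(t-\frac16)>0$, we then get $t<1/12$.

The vector $2e\in E_8$ has integer inner products with the lattice vectors
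$g_i\pm g_j$. Its coordinates therefore all lie in $\Z$ or all lie in $\Z+\frac12$,
and its norm is $4$. After permuting the $g_i$ and changing their signs, $e$ is one
of the three vectors in the table below. Let $\nu=(\nu_1,\dots,\nu_8)$ be a
probability vector. Averaging the squared distances from $x+\sigma e$ to the
vertices $o+g_i$ with the weights $\nu_i$ gives
\[
f(x+\sigma e)\le1+\|\delta\|^2+\sigma^2-2\sigma\ip e\nu+2\ip\delta{\sigma e-\nu}
\le1+8t^2+\sigma^2+T,
\]
where $T=-2\sigma\ip e\nu+2t\|\sigma e-\nu\|_1$. Choose $\nu$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}l l l@{}}
\toprule
$e$ & $\nu$ & $T$\\
\midrule
$(\frac12,\frac12,\frac12,\frac12,0,0,0,0)$ & $(\frac14,\frac14,\frac14,\frac14,0,0,0,0)$ & $-\sigma+(4\sigma-2)t$\\
$(1,0,\dots,0)$ & $(1,0,\dots,0)$ & $-2\sigma+(2-2\sigma)t$\\
$(\frac34,\frac14,\dots,\frac14)$ & $(1,0,\dots,0)$ & $-\frac32\sigma+(2+2\sigma)t$\\
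\bottomrule
\end{tabular}
\end{center}
Subtracting the first value of $T$ from the other two leaves
$-\sigma+(4-6\sigma)t$ and $-\frac12\sigma+(4-2\sigma)t$. Both are nonpositive for
$\sigma\ge\frac12$ and $t\le\frac1{12}$. So in all cases
\[
f(x+\sigma e)\le1-\sigma+\sigma^2+(4\sigma-2)t+8t^2
\le F:=\frac{109}{144}+\frac t3+8t^2\le\frac{121}{144}<\frac89 .
\]
Finally, $b(1-2t+8t^2)+(1-b)F$ is convex in $t$. It equals $(109+35b)/144$ at $t=0$,
and $(121+7b)/144\le8/9$ at $t=1/12$. This proves \eqref{eq:mix}.
\end{proof}

\begin{proposition}[covering radius]\label{prop:cover}
Let $B=E_8$, $\frac12\le\sigma\le\frac7{12}$ and $a^2\ge\frac12$. The covering radius
of the lattice \eqref{eq:lam} satisfies
\[
R^2\le\frac89+\frac{a^2}3\quad\text{for }\OO=\Z[\omega],\qquad\qquad
R^2\le\frac89+\frac{a^2}2\quad\text{for }\OO=\HH .
\]
For $\OO=\Z$ and $a^2=119/144$ it satisfies $R^2\le75/68$.
\end{proposition}

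\begin{proof}
Consider a point $(x,ay)$, and let $S$ be its squared distance to $\Lambda$. Its
squared distance to the layer $B+\hat h$ is $f(x_h)+a^2|y-h|^2$, where
$x_h=x-\sigma c(h)$. Choose a Delaunay cell of $\OO$ containing $y$, with center $o$
and circumradius $r$. It is a segment, a triangle or a cross-polytope, and $r^2$ is
$\frac14$, $\frac13$ or $\frac12$ respectively. Whenever $y=\sum b_hh$ is a convex
combination of its vertices, \eqref{eq:var} gives
\begin{equation}\label{eq:avg}
S\le\sum_hb_hf(x_h)+a^2\bigl(r^2-|y-o|^2\bigr).
\end{equation}
Call a vertex $h$ \emph{bad} if $f(x_h)>8/9$. If $h'$ is adjacent to $h$, then
$|h-h'|=1$ and $x_{h'}=x_h+\sigma c(h-h')$. So Lemma~\ref{lem:escape} applies, and no
neighbor of a bad vertex is bad.

We claim that the weights can be chosen so that one of the following holds:
\begin{itemize}
\item[(i)] no bad vertex has positive weight;
\item[(ii)] some vertex $h_0$ is bad, and all other vertices of positive weight are
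adjacent to $h_0$.
\end{itemize}
This is clear for the segment and the triangle. Write the vertices of the
cross-polytope as $o\pm k_1,\dots,o\pm k_4$, with the $k_i$ orthogonal of norm
$\frac12$. The bad vertices are pairwise nonadjacent, so we may assume that they are
among $o\pm k_1$. Write $y=o+\sum\eta_ik_i$, choosing the signs of the $k_i$ so that
$\eta_i\ge0$. Put the weight $\eta_i$ on $o+k_i$, and add half of the remaining
weight $1-\sum\eta_i$ to each of $o\pm k_2$. Then $o-k_1$ has weight zero, so (i)
holds, or (ii) holds with $h_0=o+k_1$.

In case (i), \eqref{eq:avg} gives $S\le\frac89+a^2r^2$. In case (ii) put $b=b_{h_0}$.
Projecting $y-o$ onto the direction of $h_0-o$ shows that
$|y-o|^2\ge\kappa(b-b_*)^2$, where
\[
(\kappa,b_*)=(1,\tfrac12),\qquad(\tfrac34,\tfrac13),\qquad(\tfrac12,0)
\]
for the segment, the triangle and the cross-polytope respectively. Insert
\eqref{eq:mix} in \eqref{eq:avg} and maximize over $b\in\R$. The result is
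\[
S\le a^2r^2+\max\{\tfrac89,\,K\},\qquad
K=\frac{109+35b_*}{144}+\frac{(35/144)^2}{4\kappa a^2}.
\]
Note that $(35/144)^2<0.06$. For the triangle, $K<0.84+0.04<8/9$. For the
cross-polytope, $K<0.76+0.06<8/9$. For the segment with $a^2=119/144$ we have
$K=\frac{253}{288}+\frac{175}{9792}>\frac89$ and $\frac{a^2}4+K=\frac{75}{68}$.
\end{proof}

\section{The constructions}\label{sec:constr}

In each case we bound the covering radius, check that the nonzero vectors of a
sublattice $\Gamma$ are separated, and apply Proposition~\ref{prop:crit}.

\subsection{Dimensions 9 and 10: $\chi(\R^{10})\le21609$}

In \eqref{eq:lam} take $B=E_8$, $\OO=\Z$ or $\Z[\omega]$, and
\[
\sigma=\frac7{12},\qquad a^2=\frac{119}{144},\qquad U=\frac76,\qquad
\Gamma=\alpha B+3M .
\]
The index of $\Gamma$ is $3\cdot7^4$ for $\OO=\Z$ and $9\cdot7^4$ for $\OO=\Z[\omega]$.

\begin{theorem}\label{thm:10}
We have $\chi(\R^{10},[1,\ell])\le21609$ for $1\le\ell<\sqrt{504/503}$, and
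$\chi(\R^9,[1,\ell])\le7203$ for $1\le\ell<\sqrt{238/225}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cover}, $R^2\le\frac89+\frac{119}{432}=\frac{503}{432}$ in
dimension $10$ and $R^2\le\frac{75}{68}$ in dimension $9$. Both numbers are below
$\frac76=\frac{504}{432}$.

Let $v=3\hat h-\alpha z\ne0$ with $h\in\OO$ and $z\in B$. Then
\[
v=2u+u',\qquad u=\hat h-z,\quad u'=\hat h-\eps z,\quad \|u-u'\|=\|z\| .
\]
The norm $|h|^2$ is $0$, $1$ or at least $3$, which leaves four cases.

If $|h|^2\ge3$, then $\|v\|^2\ge27a^2>56/3$.

If $h=0$, then Lemma~\ref{lem:cert}(b) gives the value $\frac73\|z\|^2\ge\frac{14}3$.

If $|h|=1$ and $z=0$, then Lemma~\ref{lem:cert}(a) gives the value $4U=\frac{14}3$.

If $|h|=1$ and $z\ne0$, then by \eqref{eq:hole} both $\|u\|^2$ and $\|u'\|^2$ are at
least $U+(1-\sigma)\|z\|^2$. The value in Lemma~\ref{lem:cert}(b) is therefore at least
\[
\frac19\Bigl(35\Bigl(\frac76+\frac5{12}\|z\|^2\Bigr)-14\|z\|^2\Bigr)
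=\frac19\Bigl(\frac{245}6+\frac7{12}\|z\|^2\Bigr)\ge\frac{14}3 .
\]
Thus $v$ is separated in every case.
\end{proof}

\subsection{Thirteen colors for the layers: $\chi(\R^{26})\le13\cdot7^{12}$}

The sublattice $\beta M$ allows more closely spaced layers than $3M$.

\begin{lemma}\label{lem:13}
Let $\OO=\Z[\omega]$ or $\HH$, and suppose that
\[
U\ge\tfrac{14}{19},\qquad \sigma\le\min\{\tfrac23U,\tfrac7{12}\},\qquad
39a^2\ge\tfrac{56}3 .
\]
Then $v=\beta\hat h-\alpha z\ne0$, with $h\in\OO$ and $z\in B$, is separated whenever
$|h|^2\ne2$. For $|h|\le1$, a certificate of value at least $14/3$ is given by
Lemma~\ref{lem:cert}\textup{(c)} if $z=0$ and by Lemma~\ref{lem:cert}\textup{(d)} if
$z\ne0$, with $\lambda=\hat h$.
\end{lemma}

\begin{proof}
If $|h|^2\ge3$, then $\|v\|^2\ge39a^2$. If $h=0$, the value in (d) is
$\frac73\|z\|^2\ge\frac{14}3$. Let $|h|=1$. For $z=0$ the value in (c) is
$\frac{19}3U\ge\frac{14}3$. For $z\ne0$, by \eqref{eq:hole} the value in (d) is at least
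\[
\bigl(\tfrac73-4\sigma\bigr)\|z\|^2+\tfrac{16}3U\ \ge\ \tfrac{14}3-8\sigma+\tfrac{16}3U
\ \ge\ \tfrac{14}3 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:26}
We have $\chi(\R^{10},[1,\ell])\le31213$ for $1\le\ell<\sqrt{21/19}$, and
$\chi(\R^{26},[1,\ell])\le13\cdot7^{12}$ for $1\le\ell<\sqrt{3500/3497}$.
\end{theorem}

\begin{proof}
Take $\OO=\Z[\omega]$, which has no element of norm $2$, and $\Gamma=\alpha B+\beta M$.

For $B=E_8$ put $\sigma=a^2=\frac12$, so that $U=\frac34$. Lemma~\ref{lem:13} applies,
and Proposition~\ref{prop:cover} gives $R^2\le\frac{19}{18}$.

For the Leech base put $\sigma=0.49$ and $a^2=0.497$. Then $U=0.7371>\frac{14}{19}$
and $\frac23U=0.4914$, so Lemma~\ref{lem:13} applies again. Passing to the nearest
layer, and then to the nearest point in it, gives
$R^2\le1+\frac{a^2}3=\frac{3497}{3000}$.
\end{proof}

\subsection{Dimension 11: $\chi(\R^{11})\le124852$}

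Let $\Gamma_0\subset\Lambda_0\subset\R^8\times\CC$ be the ten-dimensional pair of
Theorem~\ref{thm:26}, with $\sigma=a^2=\frac12$. In $\R^8\times\CC\times\R$ put
\[
w=\Bigl(0,\ \frac{a\beta}9,\ \tau\Bigr),\qquad \tau^2=\frac{11}{25},\qquad
\Lambda=\Lambda_0+\Z w,\qquad\Gamma=\Gamma_0+4\Z w .
\]
The index is $4\cdot31213=124852$, and $\|w\|^2=\frac{13}{162}+\frac{11}{25}>0.52$.

\begin{theorem}\label{thm:11}
We have $\chi(\R^{11},[1,\ell])\le124852$ for $1\le\ell<\sqrt{1050/1049}$.
\end{theorem}

\begin{proof}
Passing to the nearest translate of $\Lambda_0$ gives
$R^2\le\frac{19}{18}+\frac{\tau^2}4=\frac{1049}{900}$.

Let $v=\gamma+4jw\ne0$, where $j\in\Z$ and $\gamma=\beta\hat h-\alpha z\in\Gamma_0$. For
$j=0$ use Lemma~\ref{lem:13}. For $|j|\ge2$ we have $\|v\|^2\ge64\tau^2>56/3$. By
central symmetry it remains to treat $j=1$.

If $\gamma=0$, then Lemma~\ref{lem:cert}(a) gives the value $9\|w\|^2>4.68>14/3$.

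If $|h|^2\ge3$, then $|h+\frac49|^2\ge\frac{151}{81}$. Indeed,
$\operatorname{Re}h\ge-\frac32$ when $|h|^2=3$, and $|h+\frac49|\ge\frac{14}9$ when
$|h|\ge2$. Hence
\[
\|v\|^2\ge\tfrac{13}2\bigl|h+\tfrac49\bigr|^2+16\tau^2>12+7>\tfrac{56}3 .
\]

Finally, let $\gamma\ne0$ and $|h|\le1$. Take the certificate $(u_i,\mu_i)$ for $\gamma$
from Lemma~\ref{lem:13}. Let $G\ge14/3$ be its value, and put $p=\sum\mu_iu_i$ and
$m=\sum\mu_i$. By \eqref{eq:value}, the certificate $(u_i+w,\mu_i)$ for $\gamma+4w$ has
the value
\[
G'=G+m(6-m)\|w\|^2+2\ip w{m\gamma+(2-m)p}.
\]
Only the $\CC$-components contribute to the inner product. The $\CC$-component of
$m\gamma+(2-m)p$ is
\[
\frac{58+22\eps}9\,ah\quad\text{if }z=0\ \ (m=\tfrac83),\qquad\qquad
\frac{49+16\eps}9\,ah\quad\text{if }z\ne0\ \ (m=\tfrac53).
\]
Its modulus is at most $\frac{80}9a$ or $\frac{65}9a$ respectively, which in both cases
is $m(6-m)a$. The $\CC$-component of $w$ has modulus $a\sqrt{13}/9$, and $2a^2=1$.
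Therefore
\[
G'\ge G+m(6-m)\Bigl(\|w\|^2-\frac{\sqrt{13}}9\Bigr)>G .\qedhere
\]
\end{proof}

\subsection{Dimension 12: $\chi(\R^{12})\le405769$}

In \eqref{eq:lam} take $B=E_8$, $\OO=\HH$ and $\sigma=a^2=\frac12$. The sublattice
$\Gamma=\alpha B+\beta M$ has index $7^4\cdot13^2=405769$.

\begin{theorem}\label{thm:12}
We have $\chi(\R^{12},[1,\ell])\le405769$ for $1\le\ell<\sqrt{42/41}$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:cover} gives $R^2\le\frac89+\frac14=\frac{41}{36}$. By
Lemma~\ref{lem:13}, only the vectors $v=\beta\hat h-\alpha z$ with $|h|^2=2$ remain to be
checked. For these, $\|\hat h\|^2=\frac32$ and $\|\sigma c(h)\|^2=\frac12$.

If $z=0$, then Lemma~\ref{lem:cert}(c) gives the value $\frac{19}2$.

If $\|z\|^2=2$, then $\ip{\hat h}z\le1$ and $\ip{\hat h}{\eps z}\le1$ by the
Cauchy--Schwarz inequality in $\R^8$. The value in Lemma~\ref{lem:cert}(d) is at least
$\frac{14}3+8-\frac{22}3-\frac23=\frac{14}3$.

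If $\|z\|^2\ge4$, then the $\R^8$-component of $v$ has length at least
$\sqrt{28}-\sqrt{13/2}>2.7$, and the other component has norm $13$. So
$\|v\|^2>20>56/3$.
\end{proof}

Theorems~\ref{thm:10}, \ref{thm:26}, \ref{thm:11} and \ref{thm:12} together prove
Theorem~\ref{thm:main}.

\section{Scope and provenance}\label{sec:prov}

The only external input to the proofs is the list of facts at the start of
Section~\ref{sec:cover}. The bounds of \cite{IG} in dimensions $4$, $5$ and $7$ are not
improved here, and in dimension $9$ the gain is in the width only. We make no claim
that any of the new indices is optimal.

The colorings of $E_8$ and of the Leech lattice by the cosets of $\alpha B$ are from
\cite{ABPR}. Stacking shifted layers is classical \cite[Ch.~6]{CS}. Its use over
the $2401$-coloring, with the layers taken modulo $3$, is from \cite{IG}.
Proposition~\ref{prop:crit} is the usual criterion for lattice colorings
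\cite{ABPR,IG}, and \eqref{eq:value} is a weak-duality form of the projection
certificates in \cite[Proposition~2.3]{IG}. The resulting estimates for $ku$,
$\alpha u$ and $\beta u$ are contained in the planar bound
\cite[Proposition~4.1]{IG}; the constant $7/3$ already appears in
\cite[Remark~9]{ABPR}. For the related problem of minimizing the ratio of covering
radius to packing radius in dimensions $8$--$10$, see the recent work of Li and Zong
\cite{LZ}, which is not used here. The contributions of this paper are
Lemma~\ref{lem:escape}, the covering estimate derived from it, and the laminations of
Section~\ref{sec:constr} with their certificates.

\end{document}
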